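# Compact orbit spaces in Banach spaces: an exact criterion, and uniqueness of limits of edge-colouring models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regts and Schrijver gave a sufficient condition for a weakly compact subset of a Hilbert space to be compact, modulo a group, in a cut-type seminorm. Its known extension to Banach spaces requires the set to be approximable by images of Hilbert balls. We remove the Hilbert structure altogether. We also weaken the hypothesis to one that is necessary and sufficient for absolutely convex sets. Consequences include an equivariant Schauder theorem and a compactness theorem for $L^p$ kernels at the critical exponent. We also prove a dimension-free inverse counting lemma for edge-colouring models, which answers the uniqueness question of Regts and Schrijver.

## 1. Introduction

Let $X$ be a real Banach space with closed unit ball $B(X)$. Let a group $G$ act on $X$ by linear isometries, and on $X^*$ so that $\langle gx,gu\rangle=\langle x,u\rangle$. Throughout, $W\subseteq X$ and $R\subseteq X^*$ are nonempty, bounded and $G$-stable. Put
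$$\|x\|_R=\sup_{r\in R}|\langle x,r\rangle|,\qquad \delta_R(x,y)=\inf_{g\in G}\|x-gy\|_R\qquad(x,y\in X),$$
$$\|u\|_W=\sup_{w\in W}|\langle w,u\rangle|,\qquad \delta_W(u,v)=\inf_{g\in G}\|u-gv\|_W\qquad(u,v\in X^*).$$
The orbit space $(W,\|\cdot\|_R)/G$ is compact exactly when the pseudometric space $(W,\delta_R)$ is compact. For a subset $A$ of a vector space, write
$$\Sigma_kA=\{\pm a_1\pm\dots\pm a_j:\ 0\le j\le k,\ a_i\in A\}.$$

### 1.1. Known compactness theorems

The following results generalize the Lovász–Szegedy compactness theorem for graphons [LS].

* **Regts and Schrijver** [RS, Theorem 1]. If $X$ is a Hilbert space, $W$ is weakly compact, and $R^k/G$ is compact in the norm topology for every $k$, then $(W,\delta_R)$ is compact.
* **Schrijver** [S2]. If $X=X^*$ is a Hilbert space and $R$ spans a dense subspace, then $(B(X),\delta_R)$ is compact if and only if every $(\Sigma_kR,\delta_R)$ is totally bounded.
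* **Regts** [R, Theorem 3.2]. Call $W$ *$H$-small* if there are a Hilbert space $H$, a linear contraction $T:H\to X$ and numbers $c(\varepsilon)$ such that $W\subseteq c(\varepsilon)T(B(H))+\varepsilon B(X)$ for all $\varepsilon>0$. If $W$ is weakly compact and $H$-small, and every $k$-fold sumset of $TT^*(R)$ is $\delta_R$-compact, then $(W,\delta_R)$ is compact.

All three proofs rest on the weak regularity lemma in Hilbert space.

### 1.2. The main theorem

Let $\widehat W$ be the norm-closed absolutely convex hull of $W$. Let $\widehat R$ be the weak\*-closed absolutely convex hull of $R$.

**Theorem 1.** *Let $X$ be any real Banach space and let $W$ be weakly compact. The following are equivalent.*

* (a) *$(\Sigma_kR,\delta_W)$ is totally bounded for every $k$.*
* (b) *$(\widehat W,\delta_R)$ is compact.*
* (c) *$(\Sigma_kW,\delta_R)$ is totally bounded for every $k$.*
* (d) *$(\widehat R,\delta_W)$ is compact.*

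*If these conditions hold, then $(W,\delta_R)$ is compact. Moreover, for $x_n,x\in\widehat W$, we then have $\delta_R(x_n,x)\to0$ if and only if*
$$\sup_{g\in G}\langle gx_n,u\rangle\to\sup_{g\in G}\langle gx,u\rangle\qquad\text{for all }u\in\bigcup_k\Sigma_kR.$$

The set $\Sigma_kR$ is a finite union of equivariant Lipschitz images of $R^k$, and $\|\cdot\|_W$ is bounded by a multiple of the norm. So compactness of all $R^k/G$ implies (a). In particular, **the Regts–Schrijver theorem holds in every Banach space, with no additional hypothesis.**

For absolutely convex $W$, condition (a) is also necessary, so it cannot be weakened. It also covers every case of the other two theorems above: their hypotheses yield (b), and hence (a). For Regts's theorem, note that $H$-smallness passes from $W$ to $\widehat W$.

For the trivial group, the next statement is Schauder's theorem on compact operators.

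**Corollary 2.** *Let $G$ act by linear isometries on Banach spaces $Y$ and $X$. Let $T:Y\to X$ be an equivariant weakly compact operator. Then $T(B(Y))$ is norm-totally bounded modulo $G$ if and only if $T^*(B(X^*))$ is.*

We can also determine exactly what a hypothesis on all powers $R^m$ yields. Give powers the diagonal action and the maximum of the coordinate seminorms.

**Corollary 3.** *Let $W$ be weakly compact. Then $(W,\|\cdot\|_R)^m/G$ is compact for all $m$ if and only if $(R,\|\cdot\|_W)^m/G$ is totally bounded for all $m$.*

For a concrete application, let
$$R^q_l=\{f_1\otimes\dots\otimes f_l:\ f_i\in B(L^q[0,1])\}.$$
Regts [R, Section 4] proved that $B(L^p([0,1]^l))$ is compact in $\|\cdot\|_{R^q_l}$, modulo measure-preserving bijections, when $q>p/(p-1)$. He observed that this fails at $q=p/(p-1)$.

Let $\Gamma$ be the group of bimeasurable bijections $\tau$ of $[0,1]$, taken modulo null sets, that preserve null sets in both directions. Let $J_\tau$ be the density of the measure $E\mapsto\operatorname{Leb}(\tau E)$. Each $\tau$ gives an isometry of $L^p([0,1]^l)$:
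$$w\longmapsto w(\tau x_1,\dots,\tau x_l)\prod_{i=1}^lJ_\tau(x_i)^{1/p}.\tag{1}$$

**Corollary 4.** *Let $1<p<\infty$, $q=p/(p-1)$ and $l\ge1$. Then $B(L^p([0,1]^l))$ is compact in $\|\cdot\|_{R^q_l}$ modulo $\Gamma$.*

For $p\ne2$, the ball of $X=L^p([0,1]^l)$ is not $H$-small in $X$. Indeed, iterating $B(X)\subseteq cT(B(H))+\frac12B(X)$ would show that $T$ is onto, making $X$ isomorphic to a Hilbert space.

### 1.3. Edge-colouring models

Let $H=\ell^2(\Omega)$, where $\Omega$ is a nonempty set of colours. A *model* is a sequence $h=(h_k)_{k\ge0}$ of symmetric tensors $h_k\in\ell^2(\Omega^k)$. Its partition function on a simple graph $F$ is
$$\pi(h)(F)=\sum_{\phi:E(F)\to\Omega}\ \prod_{v\in V(F)}h_{\deg v}\big((\phi(e))_{e\ni v}\big).$$
It is invariant under the orthogonal group $O(H)$. The norm used in [RS] is the injective norm
$$\|t\|_\vee=\sup\{|\langle t,x_1\otimes\dots\otimes x_k\rangle|:\ x_i\in B(H)\}.$$

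Let $\mathcal B$ be the set of models with $\|h_k\|_2\le1$ for all $k$, with the product of the injective-norm topologies. Regts and Schrijver proved that $\pi$ is continuous on $\mathcal B$ and that $\mathcal B/O(H)$ is compact [RS, Theorems 2 and 3]. So limits of models exist. They left open whether the values of $\pi(h)$ on simple graphs determine $h$ up to orbit closure.

For finite $\Omega$, with loops and multiple edges allowed, this was proved by Schrijver [S1] and extended to nonsymmetric tensors by Young [Y]. Assaad [A] recently proved the corresponding statement for finitely many tensors on a separable Hilbert space, using all loopless *multigraphs*. His argument uses multiple edges, starting with the graph that computes $\|h_k\|_2^2$.

Our result uses only simple graphs, is uniform in the dimension, and needs no bound on Hilbert norms. Let $Q_k$ be the $k$-dimensional cube graph, with $Q_0$ a single vertex.

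**Theorem 5.** *For all $d,M\ge1$ and $\varepsilon>0$, there are a finite set $\mathcal F$ of simple graphs of maximum degree at most $d$ and a number $\gamma>0$ with the following property. Let $h,h'$ be models on any $H=\ell^2(\Omega)$ such that*
$$|\pi(h)(Q_k)|,\ |\pi(h')(Q_k)|\le M\quad(0\le k\le d),\qquad |\pi(h)(F)-\pi(h')(F)|\le\gamma\quad(F\in\mathcal F).$$
*Then some $U\in O(H)$ satisfies $\|h_k-Uh'_k\|_\vee\le\varepsilon$ for all $0\le k\le d$.*

Define
$$\Delta(h,h')=\inf_{U\in O(H)}\sum_{k\ge0}2^{-k}\min\{1,\|h_k-Uh_k'\|_\vee\}.$$

**Corollary 6.**

1. *If $\pi(h^n)(F)$ converges for every simple graph $F$, then $(h^n)$ is $\Delta$-Cauchy. No norm bound is required.*
2. *Two models have the same partition function on simple graphs if and only if one lies in the closure of the $O(H)$-orbit of the other. This closure is the same for the product of the injective-norm topologies and the product of the Hilbert-norm topologies.*
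3. *For $h^n,h\in\mathcal B$, we have $\pi(h^n)\to\pi(h)$ on simple graphs if and only if $\Delta(h^n,h)\to0$.*

Thus the question in [RS] has a positive answer. Moreover, $\pi$ induces a homeomorphism from the space of orbit closures in $\mathcal B$ onto $\pi(\mathcal B)$.

### 1.4. Sources of the ideas

We replace the regularity lemma by approximate differentiability of support functions. The duality between dentability and differentiability is classical [NP]. Combining a point of smoothness with a large isometry group is familiar from almost transitive Banach spaces; see [BR]. The functions $\sup_g\langle gx,u\rangle$ are analogues of the microcanonical ground state energies of [BCLSV].

In Theorem 5, the device of truncating with a trace-class operator and approximating the truncation by polynomials also appears in [A]. The new ingredient is an operator built from cubes, which keeps all graphs simple and controls the injective norm. Its analysis resembles the Cauchy–Schwarz argument for Gowers norms.

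## 2. Proof of Theorem 1

We use three classical facts.

* **Krein's theorem** [DS, V.6]. The closed absolutely convex hull of a weakly compact subset of a Banach space is weakly compact.
* **Gantmacher's theorem** [DS, VI.4]. The adjoint of a weakly compact operator is weak\*-to-weak continuous.
* **Dentability** [DU, V.3]. If $K$ is a nonempty weakly compact subset of a Banach space and $\varepsilon>0$, then some $a\in K$ lies outside the closed convex hull of $\{x\in K:\|x-a\|\ge\varepsilon\}$.

To treat $W$ and $R$ symmetrically, we work in $\ell^\infty(I)$ for a nonempty set $I$. Let $\Lambda$ be the group of finitely supported functions $I\to\mathbb Z$, with standard basis $(e_i)$. Put
$$\Lambda_k=\{u\in\Lambda:\|u\|_1\le k\},\qquad\langle x,u\rangle=\sum_ix(i)u(i).$$

**Lemma 7.** *Let $K\subseteq\ell^\infty(I)$ be nonempty, convex and weakly compact, and let $f(u)=\max_{x\in K}\langle x,u\rangle$. For each $\varepsilon>0$ there is $u\in\Lambda$ such that*
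$$f(u+e_i)+f(u-e_i)-2f(u)\le\varepsilon\qquad\text{for all }i\in I.$$

*Proof.* Let $M=\sup_{x\in K}\|x\|_\infty$. Choose $a\in K$ outside the closed convex hull $D$ of $\{x\in K:\|x-a\|_\infty\ge\varepsilon/2\}$. We first find $u\in\Lambda$ with
$$\langle a,u\rangle>\langle x,u\rangle+2M\qquad\text{for all }x\in D.\tag{2}$$

If $D$ is empty, take $u=0$. Otherwise, $D$ is weakly compact, hence compact in the product topology of $\mathbb R^I$. By the Hahn–Banach theorem in $\mathbb R^I$, there is a finitely supported real vector $v$ with $\langle a,v\rangle>\max_{x\in D}\langle x,v\rangle$. Since $K$ is bounded, we may perturb $v$ to have rational entries. A suitable large integer multiple of $v$ then lies in $\Lambda$ and satisfies (2).

Fix $i$, and let $x_\pm\in K$ maximize $\langle\cdot,u\pm e_i\rangle$. By (2), $a$ gives a larger value than any point of $D$ for both functionals. So $x_\pm\notin D$, and therefore $\|x_+-x_-\|_\infty\le\varepsilon$. It follows that
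$$f(u+e_i)+f(u-e_i)=\langle x_++x_-,u\rangle+x_+(i)-x_-(i)\le2f(u)+\varepsilon.\qquad\square$$

Now let $G$ act on $I$, and hence on $\ell^\infty(I)$ and $\Lambda$. Let $C\subseteq\ell^\infty(I)$ be nonempty, convex, weakly compact and $G$-stable. For $x,y\in C$ and $u,v\in\Lambda$, define
$$\delta(x,y)=\inf_g\|x-gy\|_\infty,\qquad\delta_C(u,v)=\inf_g\sup_{z\in C}|\langle z,u-gv\rangle|,\qquad f_x(u)=\sup_g\langle gx,u\rangle.$$

**Proposition 8.** *Suppose every $(\Lambda_k,\delta_C)$ is totally bounded. Then:*

1. *A sequence $(x_n)$ in $C$ is $\delta$-Cauchy if and only if $(f_{x_n})$ converges pointwise on $\Lambda$.*
2. *Every norm-closed $G$-stable subset of $C$ is $\delta$-compact.*

*Proof.* The number $f_x(u)$ depends only on the orbits of $x$ and $u$. Hence
$$|f_x(u)-f_y(u)|\le\|u\|_1\,\delta(x,y),\qquad|f_x(u)-f_x(v)|\le\delta_C(u,v).\tag{3}$$

(1) The first inequality gives the forward implication. Conversely, suppose $f_{x_n}\to f$ pointwise. By the second inequality and total boundedness, the convergence is uniform on every $\Lambda_k$.

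We claim that $f$ is the support function on $\Lambda$ of the convex weakly compact set
$$K=\{x\in C:\ \langle x,v\rangle\le f(v)\text{ for all }v\in\Lambda\}.$$
Given $u\in\Lambda$, choose $z_n\in Gx_n$ with $\langle z_n,u\rangle\ge f_{x_n}(u)-1/n$. Let $z\in C$ be a weak cluster point of $(z_n)$. Since $\langle z_n,v\rangle\le f_{x_n}(v)$ for every $v$, we have $z\in K$. Also $\langle z,u\rangle=f(u)$. This proves the claim, and shows that $K\neq\emptyset$.

Given $\varepsilon>0$, take $u$ from Lemma 7, say $u\in\Lambda_k$. For all large $n$ we have $|f_{x_n}-f|\le\varepsilon$ on $\Lambda_{k+1}$. For these $n$, choose $y_n\in Gx_n$ with $\langle y_n,u\rangle\ge f(u)-2\varepsilon$. Then, for every $i\in I$ and both signs,
$$\pm y_n(i)=\langle y_n,u\pm e_i\rangle-\langle y_n,u\rangle\le f(u\pm e_i)-f(u)+3\varepsilon.$$
So for all large $n,m$ and every $i$,
$$y_n(i)-y_m(i)\le f(u+e_i)+f(u-e_i)-2f(u)+6\varepsilon\le7\varepsilon.$$
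Exchanging $n$ and $m$, we obtain $\delta(x_n,x_m)\le\|y_n-y_m\|_\infty\le7\varepsilon$.

(2) Let $Y\subseteq C$ be norm-closed and $G$-stable, and let $x_n\in Y$. The space $(\Lambda,\delta_C)$ is separable. The functions $f_{x_n}$ vanish at $0$ and are $1$-Lipschitz by (3). A diagonal argument gives a pointwise convergent subsequence.

By (1), we may therefore pass to a subsequence with $\delta(x_n,x_{n+1})<2^{-n}$. As in [RS], choose $y_n\in Gx_n$ inductively so that $\|y_n-y_{n+1}\|_\infty<2^{-n}$. Then $y_n$ converges in norm to some $y\in Y$, and $\delta(x_n,y)\to0$. $\square$

**Proof of Theorem 1.** Passing to the hulls $\widehat W$ and $\widehat R$ does not change either seminorm. Both hulls are $G$-stable. By Krein's theorem, $\widehat W$ is weakly compact.

*(a) ⇒ (b).* Take $I=R$ and define $S:X\to\ell^\infty(R)$ by $(Sx)(r)=\langle x,r\rangle$. This operator is bounded and equivariant, so $C=S\widehat W$ is convex, weakly compact and $G$-stable.

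The map $u\mapsto\sum_ru(r)r$ sends $(\Lambda_k,\delta_C)$ onto $(\Sigma_kR,\delta_W)$ and preserves distances. So Proposition 8 applies. Since $\delta(Sx,Sy)=\delta_R(x,y)$, we obtain (b).

The set $SW$ is weakly compact, hence norm-closed, so $(W,\delta_R)$ is compact too. The convergence criterion in Theorem 1 follows from Proposition 8(1), applied to $Sx_1,Sx,Sx_2,Sx,\dots$.

*(c) ⇒ (d).* Take $I=W$ and define $P:\ell^1(W)\to X$ by $Pa=\sum_wa(w)w$. It maps the unit ball into $\widehat W$, so it is weakly compact. By the theorems of Gantmacher and Banach–Alaoglu, the convex $G$-stable set $C=P^*\widehat R\subseteq\ell^\infty(W)$ is weakly compact.

The map $P$ sends $(\Lambda_k,\delta_C)$ onto $(\Sigma_kW,\delta_R)$ and preserves distances. Also $\delta(P^*u,P^*v)=\delta_W(u,v)$. Proposition 8 gives (d).

*(b) ⇒ (c) and (d) ⇒ (a).* These follow from $\Sigma_kW\subseteq k\widehat W$ and $\Sigma_kR\subseteq k\widehat R$. $\square$

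## 3. Consequences and sharpness

**Proof of Corollary 2.** Take $W=\overline{T(B(Y))}$ and $R=B(X^*)$. Then $\|x\|_R=\|x\|$ and $\|u\|_W=\|T^*u\|$. Also $\Sigma_kW=kW$ and $\Sigma_kR=kR$. So the two statements are equivalent to conditions (c) and (a), respectively. $\square$

**Proof of Corollary 3.** Write $A^{[m]}$ for the set of $m$-tuples with one coordinate in $A$ and all others zero. The set $\Sigma_kA^{[m]}$ is a finite union of equivariant Lipschitz images of $A^k$: for each of the $k$ entries, choose a coordinate and a coefficient in $\{-1,0,1\}$.

Suppose all powers of $R$ are totally bounded modulo $G$. Since $\|u\|_{W^m}\le\sum_j\|u_j\|_W$, the pair $(W^m,R^{[m]})$ satisfies (a) in the Banach space $X^m$. Since $\|x\|_{R^{[m]}}=\max_j\|x_j\|_R$, Theorem 1 gives the required compactness of $W^m/G$.

Conversely, suppose all powers of $W$ are compact modulo $G$. In the same way, the pair $(W^{[m]},R^m)$ satisfies (c). Then (d) shows that $R^m/G$ is totally bounded. $\square$

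**Proof of Corollary 4.** The ball $W$ is weakly compact, and $\|\cdot\|_W$ is the $L^q$ norm. The dual action is given by (1) with $q$ in place of $p$. Tensor multiplication is equivariant and Lipschitz on unit balls. To verify (a), it therefore suffices to show that $B(L^q[0,1])^m/\Gamma$ is totally bounded for every $m$. This is standard, and we include the argument.

Given $f_1,\dots,f_m$ in the ball, let
$$\rho=Z^{-1}\Big(1+\sum_i|f_i|^q\Big),$$
where $Z\le m+1$ is chosen so that $\int\rho=1$. Let $\tau$ be the inverse of $x\mapsto\int_0^x\rho$. Then $\tau\in\Gamma$ and $J_\tau=1/(\rho\circ\tau)$. The transformed functions $J_\tau^{1/q}\,(f_i\circ\tau)$ are bounded in absolute value by $(m+1)^{1/q}$.

Round the transformed tuple, with uniform error at most $\varepsilon$, to a finite grid in $\mathbb R^m$ depending only on $m,q,\varepsilon$. A measure-preserving bijection, modulo null sets, turns the level sets of the rounded tuple into consecutive intervals in a fixed order. The resulting tuples depend continuously in $L^q$ on the interval lengths, which range over a simplex. So they lie in a fixed compact set. $\square$

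**Weak compactness cannot be replaced by weak\* compactness.** Let $Y$ be the space of continuous functions on the Cantor set, and let $G$ be the homeomorphism group of that set. Take $X=Y^*$, $W=B(X)$ and $R=B(Y)\subseteq X^*$.

Every tuple in $R^k$ is uniformly $\varepsilon$-close to a locally constant map into a fixed finite grid in $[-1,1]^k$. Two such maps with the same range differ by a homeomorphism. So every $R^k/G$ is totally bounded, and (a) holds.

However, uniform probability measures on sets of sizes $2,4,8,\dots$ have pairwise $\delta_R$-distance at least $1$. So $(W,\delta_R)$ is not compact. The identity on $Y$ also shows that Corollary 2 fails for general bounded operators.

**No bounded range of $k$ suffices in (a).** Fix $m\geq1$. Let $I$ be the Fraïssé limit of the finite sets whose $(m+1)$-subsets are coloured by natural numbers. Its automorphism group $G$ is $m$-transitive and has infinitely many orbits on $(m+1)$-subsets.

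Take $X=\ell^2(I)$, $W=B(X)$, and let $R$ be the standard basis. Then $R^k/G$ is finite for $k\le m$. But normalized indicators of $(m+1)$-subsets with distinct colours have pairwise $\delta_R$-distance $(m+1)^{-1/2}$.

## 4. The inverse counting lemma

A *network* is a finite loopless multigraph, possibly with dangling edges, carrying an $\ell^2$ tensor at each vertex. The tensor has one index for each incident edge. Summing the product of these tensors over the colours of the non-dangling edges gives the *value* of the network, a tensor indexed by the dangling edges.

The sums converge absolutely, and the Hilbert norm of the value is at most the product of the Hilbert norms of the vertex tensors. To see this, take absolute values and absorb the vertices one at a time using Cauchy–Schwarz. So sums may be regrouped freely, and the value is a continuous multilinear function of the vertex tensors.

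### 4.1. The cube operator

For a symmetric tensor $t$ of order $k$, let $\kappa(t)$ be the value of $Q_k$ with $t$ at every vertex.

Suppose $k\ge1$, and put $N=2^{k-1}$. Attach one dangling edge to each vertex of $Q_{k-1}$, and place $t$ at each vertex. Let $T\in\ell^2(\Omega^N)$ be the value of this network. Define
$$L:H\to\ell^2(\Omega^{N-1}),\qquad Lx=T(x,\cdot),\qquad A(t)=L^*L,$$
where $T(x,\cdot)$ denotes contraction with $x$ in the first index.

The cube $Q_k$ consists of two copies of $Q_{k-1}$ with corresponding vertices joined. This gives two facts:

* $A(t)$ is positive semidefinite and $\operatorname{tr}A(t)=\|T\|_2^2=\kappa(t)$.
* The matrix of $A(t)$ is the value of a *cut cube*. This is $Q_k$, with $t$ at every vertex and with one edge replaced by a dangling edge at each of its two ends.

**Lemma 9.** *For every symmetric tensor $t$ of order $k$, we have $\|t\|_\vee^{2^k}\le|\kappa(t)|$. If $k\ge1$ and $\|x\|=1$, then*
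$$\|t(x,\cdot)\|_\vee^{2^k}\le\langle A(t)x,x\rangle.\tag{4}$$

*Proof.* We use induction on $k$. For $k=0$ we have $\kappa(t)=t$. For $k\ge1$, the tensor $s=t(x,\cdot)$ is symmetric of order $k-1$, so
$$\|s\|_\vee^{2^{k-1}}\le|\kappa(s)|=|\langle T,x^{\otimes N}\rangle|=|\langle Lx,x^{\otimes(N-1)}\rangle|\le\|Lx\|.$$
Squaring gives (4). Since $\langle A(t)x,x\rangle\le\operatorname{tr}A(t)=\kappa(t)$, taking the supremum over unit vectors $x$ completes the induction. $\square$

### 4.2. Proof of Theorem 5

For tensors on a finite-dimensional Euclidean space, $\pi$ is also defined on multigraphs with loops. A loop counts twice towards the degree. We use the following known fact [S1], a consequence of the first fundamental theorem for the orthogonal group.

> **Orbit separation.** Let $a=(a_0,\dots,a_d)$ and $b=(b_0,\dots,b_d)$ be tuples of real symmetric tensors on $\mathbb R^j$, with $a_k,b_k$ of order $k$. If $\pi(a)(F)=\pi(b)(F)$ for all multigraphs $F$ of maximum degree at most $d$, loops allowed, then $a$ and $b$ lie in the same $O(j)$-orbit.

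Assume $\varepsilon\le1$, and put
$$\eta=\Big(\frac{\varepsilon}{3d}\Big)^{2^d},\qquad D=\lceil2dM/\eta\rceil.$$
Fix a continuous function $\varphi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,\eta/2]$ and $1$ on $[\eta,\infty)$.

Call a model $h$ *admissible* if $|\pi(h)(Q_k)|\le M$ for $0\le k\le d$. By Lemma 9, admissibility implies $\|h_k\|_\vee\le M$ for these $k$.

**Step 1: truncation to bounded dimension.** For admissible $h$, define
$$A=\sum_{k=1}^dA(h_k),\qquad\Phi=\varphi(A),\qquad\tilde h_k=\Phi^{\otimes k}h_k\quad(0\le k\le d).$$
Since $\operatorname{tr}A\le dM$, the rank of $\Phi$ is at most $D$. Also $0\le\Phi\le\mathrm{Id}$, so $\|\tilde h_k\|_\vee\le M$. We claim that
$$\|h_k-\tilde h_k\|_\vee\le\varepsilon/3\qquad(0\le k\le d).\tag{5}$$

This is clear for $k=0$. Let $k\ge1$ and $x_1,\dots,x_k\in B(H)$. Viewing tensors as multilinear forms, we have
$$(h_k-\tilde h_k)(x_1,\dots,x_k)=\sum_{i=1}^kh_k\big(\Phi x_1,\dots,\Phi x_{i-1},\,x_i-\Phi x_i,\,x_{i+1},\dots,x_k\big).$$
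The vector $x_i-\Phi x_i$ has norm at most $1$ and lies in the spectral subspace of $A$ for $[0,\eta]$. Every unit vector $y$ in that subspace satisfies
$$\langle A(h_k)y,y\rangle\le\langle Ay,y\rangle\le\eta.$$
By (4) and the symmetry of $h_k$, each summand has absolute value at most $\eta^{2^{-k}}\le\varepsilon/(3d)$. This proves (5).

**Step 2: reduction to simple graphs.** We prove the following claim.

> For each multigraph $F$ of maximum degree at most $d$, loops allowed, and each $\beta>0$, there are finitely many simple graphs $F_i$ of maximum degree at most $d$, and reals $c_i$, such that
> $$\Big|\pi(\tilde h)(F)-\sum_ic_i\,\pi(h)(F_i)\Big|\le\beta\tag{6}$$
> for every admissible model $h$ on every $H$.

Here $\pi(\tilde h)(F)$ is computed in any finite-dimensional subspace containing the range of $\Phi$.

Let $F$ have $n$ vertices and $m$ edges, and orient its edges arbitrarily. Place $h_{\deg v}$ at each vertex $v$. Subdivide each edge $e$ by a new vertex carrying the matrix of a Hilbert–Schmidt operator $B_e$. This gives a loopless network. Denote its value by $Z((B_e)_e)$, or by $Z(B)$ if every $B_e$ equals $B$.

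If the $B_e$ are self-adjoint and of trace class, then
$$|Z((B_e)_e)|\le M^n\prod_e\|B_e\|_1,\tag{7}$$
where $\|\cdot\|_1$ is the trace norm. Indeed, expand each $B_e=\sum_j\lambda_{e,j}\,x_{e,j}\otimes x_{e,j}$ with unit eigenvectors. In each resulting term, vertex $v$ contributes a factor of absolute value at most $\|h_{\deg v}\|_\vee\le M$. The same expansion, in an eigenbasis of $\Phi$, shows that
$$Z(\Phi^2)=\pi(\tilde h)(F).$$

The function $\psi(s)=\varphi(s)^2/s$, with $\psi(0)=0$, is continuous. Given $0<\theta\le1$, choose a polynomial $p$ with $|p-\psi|\le\theta/(dM)$ on $[0,dM]$. Then
$$\|Ap(A)-\Phi^2\|_1\le\theta,\qquad\|\Phi^2\|_1\le D.$$
Replacing one edge operator at a time and using (7), we get
$$|Z(\Phi^2)-Z(Ap(A))|\le mM^n(D+1)^m\theta.$$
Choose $\theta$ so that the right side is at most $\beta$. This choice, and the choice of $p$, do not depend on $h$ or $H$.

Now expand $Ap(A)$ as a linear combination of nonempty products $A(h_{k_1})\cdots A(h_{k_s})$. Placing such a product on an edge amounts to replacing that edge by a chain of $s\ge1$ new cut cubes. Thus $Z(Ap(A))$ is a fixed linear combination of values $\pi(h)(F_i)$, where each $F_i$ arises by replacing every edge of $F$ by such a chain. The original vertices keep their degrees, and the vertices of an inserted $k$-cube have degree $k\le d$.

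Each $F_i$ is simple. Within a cut cube there are no loops or parallel edges. Every other edge leaves some cut cube at one of its two distinct terminal vertices, and it is the only edge leaving that cube at that vertex. So it is neither a loop nor parallel to another edge. This proves (6).

**Step 3: finite-dimensional compactness.** For each $j\le2D$, consider the pairs $(a,b)$ of tuples of symmetric tensors on $\mathbb R^j$ with
$$\|a_k\|_\vee,\|b_k\|_\vee\le M\quad(0\le k\le d),\qquad\min_{U\in O(j)}\max_{k\le d}\|a_k-Ub_k\|_\vee\ge\varepsilon/3.$$
These pairs form a compact set. By orbit separation and compactness, there are a finite set $\mathcal G$ of multigraphs of maximum degree at most $d$ and a number $\beta>0$ with the following property: every such pair, for every $j\le 2D$, satisfies
$$|\pi(a)(F)-\pi(b)(F)|>3\beta\quad\text{for some }F\in\mathcal G.\tag{8}$$

Apply Step 2 with this $\beta$ to every $F\in\mathcal G$. Let $\mathcal F$ consist of all simple graphs that occur. Choose $\gamma>0$ so that $\gamma\sum_i|c_i|\le\beta$ for each of the resulting linear combinations. These choices depend only on $d,M,\varepsilon$.

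Let $h,h'$ satisfy the hypotheses of the theorem. By (6),
$$|\pi(\tilde h)(F)-\pi(\tilde h')(F)|\le3\beta\qquad(F\in\mathcal G).$$
Both truncated tuples are supported on the sum $V$ of the ranges of their truncation operators, and $\dim V\le2D$. By (8), some $U\in O(V)$ satisfies $\|\tilde h_k-U\tilde h'_k\|_\vee<\varepsilon/3$ for all $k\le d$. Extend $U$ by the identity on $V^\perp$, and apply (5) to both models. This gives $\|h_k-Uh_k'\|_\vee\le\varepsilon$. $\square$

### 4.3. Proof of Corollary 6

(1) For fixed $d$, the convergent sequences $\pi(h^n)(Q_k)$, $k\le d$, have a common bound $M\geq1$. For each $\varepsilon>0$, Theorem 5 gives $\Delta(h^n,h^m)\le2\varepsilon+2^{-d}$ for all large $n,m$.

(2) If the partition functions of $h$ and $h'$ agree, then (1), applied to $h,h',h,h',\dots$, gives $\Delta(h,h')=0$. This says that $h'$ lies in the orbit closure of $h$ for the injective norms.

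Next suppose $\Delta(h,h')=0$. Choose $U_n\in O(H)$ with $\|U_nh_k-h_k'\|_\vee\to0$ for every $k$. The sequence $(U_nh_k)_n$ is bounded in Hilbert norm, and elementary tensors span a dense subspace. So $U_nh_k\to h_k'$ weakly, and $\|h_k'\|_2\le\|h_k\|_2$. Since $\Delta$ is symmetric, the two norms are equal. Hence $U_nh_k\to h'_k$ in Hilbert norm.

Finally, if $h'$ lies in the orbit closure of $h$ for the Hilbert norms, then $\pi(h)=\pi(h')$ by continuity and invariance of network values.

(3) If $\pi(h^n)\to\pi(h)$, apply (1) to $h^1,h,h^2,h,\dots$. The converse follows from the continuity of $\pi$ on $\mathcal B$ [RS, Theorem 2] and its $O(H)$-invariance. $\square$

**Remark.** Part (1) covers sequences that lie in no product of Hilbert balls. Let $H$ be infinite-dimensional. Let $h_2^n$ be $n^{-1/3}$ times an orthogonal projection of rank $n$, and let all other $h^n_k$ vanish. The cycle of length $l\ge3$ has value $n^{1-l/3}$, so the partition functions converge on all simple graphs, although $\|h_2^n\|_2\to\infty$. Here $\Delta(h^n,0)\to0$, while the triangle always has value $1$. So the norm bound cannot be dropped from part (3).
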